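\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Nk}{\mathcal{N}_k}
\newcommand{\morse}{\operatorname{morse}}

\title{\Large\bf A subcritical proof of the existence and multiplicity theorem
for the prescribed Webster scalar curvature in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract.}
Chtioui, Ould Ahmedou and Yacoub gave a truncated Euler--Hopf criterion for
prescribing the Webster scalar curvature on a spherical CR manifold of dimension
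three, with bounds on the Morse index and on the number of solutions. We give a
self-contained proof of their theorem for curvatures of class $C^2$. It uses one
first order expansion of the gradient of a subcritical functional and the
classical Morse inequalities. It needs no pseudogradient at infinity, no pointwise
blow-up analysis and no second order expansion of the reduced energy.\\[2pt]
{\bf Mathematics Subject Classification:} 32V20, 53C21, 35J61, 58E05.\par}

\section{Introduction}

Let $(M,\theta)$ be a compact connected strictly pseudoconvex CR manifold of
dimension three, locally CR equivalent to the sphere $\mathbb S^3$, and let $K$ be
a positive function on $M$. Up to a constant factor, $K$ is the Webster scalar
curvature of $u^2\theta$ exactly when
$$(P_K)\qquad Lu=Ku^3,\quad u>0\quad\text{in }M,$$
where $L$ is the conformal sublaplacian, with principal part $-\Delta_\theta$. We
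assume that $L$ is positive definite, which is necessary for $(P_K)$ to have a
solution.

The case of constant $K$ was settled in \cite{JL1,JL2,GY,G1}, and curvatures close
to a constant on the sphere were treated in \cite{MU}. Gamara \cite{G} obtained an
Euler--Hopf criterion for $(P_K)$ by the method of critical points at infinity of
Bahri and Coron \cite{B,BC}. Chtioui, Ould Ahmedou and Yacoub \cite{CAY} showed
that a partial Euler--Hopf sum suffices, and that it controls the index and the
number of solutions; see \cite{BA} for the Riemannian counterpart. Their proof
rests on the pseudogradient and the Morse reduction at infinity of \cite{G}, and on
a decomposition of closures of unstable manifolds. More recently Afeltra \cite{Af}
computed the total degree for smooth $K$, without assuming $M$ spherical, by
pointwise blow-up analysis. This recovers the criterion of \cite{G}, but a total
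degree does not detect partial sums. Degree formulas under flatness conditions are
given in \cite{QTW}. Our aim is a direct proof of the main theorem of \cite{CAY}.

We first fix notation. On the Heisenberg group $\Hb=\R^3$ set
$$X_1=\partial_1+2x_2\partial_3,\quad X_2=\partial_2-2x_1\partial_3,\quad
X_3=\partial_3,\quad |x|_\Hb^4=(x_1^2+x_2^2)^2+x_3^2 .$$
We normalize the sublaplacian and the volume so that, for the standard contact form
$\theta_0$, they are $\Delta=X_1^2+X_2^2$ and Lebesgue measure. For each $y\in M$
fix CR coordinates in $\Hb$ centered at $y$, in which $\theta_0=f^2\theta$ with
$f>0$ and $f(y)=1$. Let $G_0$ be the kernel of $L^{-1}$. The Green's function and
its regular part are normalized by
$$G=\frac{256}{3}\,G_0,\qquad
A_y=\lim_{x\to y}\Big(G(x,y)-\frac{32\,f(x)}{3\pi|x|_\Hb^2}\Big).$$
For a nonempty set $\tau=\{y_1,\dots,y_p\}$ of critical points of $K$, let
$\rho(\tau)$ be the least eigenvalue of the matrix $M(\tau)$ with entries
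$$M_{ii}=-\frac{\Delta_\theta K(y_i)}{3K(y_i)^2}-\frac{2A_{y_i}}{K(y_i)},\qquad
M_{ij}=-\frac{2G(y_i,y_j)}{(K(y_i)K(y_j))^{1/2}}\quad(i\ne j).$$
Let $\mathcal K_+$ be the set of critical points $y$ with $\rho(\{y\})>0$. The
hypotheses are:
\begin{itemize}
\item[$(C_0)$] $K$ is a Morse function, and $\rho(\{y\})\neq0$ at each critical
point $y$.
\item[$(C_1)$] $\rho(\tau)\ne0$ for each nonempty $\tau\subset\mathcal K_+$.
\end{itemize}
With $m(K,y)$ the Morse index of $K$ at $y$, put
$$\mathcal F=\{\emptyset\neq\tau\subset\mathcal K_+:\rho(\tau)>0\},\qquad
\iota(\tau)=\#\tau-1+\sum_{y\in\tau}(3-m(K,y)).$$
For a solution $w$, $\morse(w)$ is the index of the form
$\int(\psi L\psi-3Kw^2\psi^2)$ on $\{\int\psi Lw=0\}$, and $w$ is
\emph{nondegenerate} if $L-3Kw^2$ is injective. Let $\Nk$ be the set of solutions
with $\morse(w)\le k$.

\begin{thm}[\cite{CAY}, Theorem 1.1]\label{t:main}
Let $0<K\in C^2(M)$ satisfy $(C_0)$ and $(C_1)$. Let $k\ge0$ be an integer such
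that no $\tau\in\mathcal F$ has $\iota(\tau)=k$, and
$$\chi_k:=\sum_{\tau\in\mathcal F,\ \iota(\tau)\le k-1}(-1)^{\iota(\tau)}\ne1 .$$
Then $(P_K)$ has a solution $w$ with $\morse(w)\le k$. Moreover
$\#\Nk\ge|1-\chi_k|$ whenever all elements of $\Nk$ are nondegenerate, and this is
the case for all $K$ in a residual subset of the positive $C^2$ functions.
\end{thm}

The statement makes three conventions of \cite{CAY} explicit. Configurations $\tau$
are unordered. The Morse index is that of the constrained functional, so the
direction $w$ is not counted. Finally, the relative weight of $\Delta_\theta K$ and
$G$ in $M(\tau)$ depends on normalizations that \cite{CAY} does not specify. The
factor $256/3$ is the one for which $M(\tau)$ governs the concentration of
solutions, as it must; see \eqref{e:limit}.

We lower the exponent and count critical points. This strategy goes back to Schoen
and Zhang \cite{SZ} and to Li \cite{Li}, whose analysis on $\mathbb S^4$ contains
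the matrix argument used below. Closest to ours is the finite energy version of
Malchiodi and Mayer \cite{MM1,MM2,MM3} in the Riemannian case. The bubble
estimates, and the ordering of bubbles by scale, follow Bahri \cite{B}. No result
of these papers, or of \cite{G,CAY,Af}, is used. Three observations keep the
argument short.
\begin{enumerate}
\item Adding a positive multiple of the first eigenfunction of $L$ raises the
energy by at most a fixed constant. This supplies all the topology, and only
solutions of bounded energy need be considered.
\item The Morse index is lower semicontinuous under weak convergence. Arguing by
contradiction for existence, we therefore never meet a degenerate weak limit.
\item We do not prove that blowing-up solutions are unique or nondegenerate, which
takes second order expansions in \cite{MM2}. We replace the reduced energy by its
leading term instead. Since it is convex in the scales, lowering it creates no
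other critical point.
\end{enumerate}

Section 2 sets up the functional and describes the loss of compactness. Section 3
locates the blowing-up solutions and computes their contribution.
Theorem~\ref{t:main} is proved in Section 4, and Section 5 records a more general
statement given by the same proof.

\section{Variational framework and loss of compactness}

Let $\Sp$ be the Folland--Stein space $S^2_1(M)$, with scalar product
$\langle u,v\rangle=\int vLu$ and norm $\|\cdot\|$. We write $\|\cdot\|_s$ for the
$L^s$ norm. For $0\le\e\le1/2$ put $q=4-\e$, $g(t)=t_+^{3-\e}$ and
$$I_\e(u)=\frac12\|u\|^2-\frac1q\int_MKu_+^q,\qquad
\nabla I_\e(u)=u-L^{-1}(Kg(u)).$$
The functional is $C^3$. Its gradient and Hessian are continuous in $(\e,u)$, and
Lipschitz in $u$ on bounded sets, uniformly in $\e$. At a critical point
$I_\e(u)=(\frac12-\frac1q)\|u\|^2$. The origin is a nondegenerate critical point of
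index $0$, and a solution $w$ of $(P_K)$ has index $\morse(w)+1$ for $I_0$.

Write $\mu x=(\mu x_1,\mu x_2,\mu^2x_3)$ for the dilations of $\Hb$. The pairs
$z=(a,\mu)$, acting by $x\mapsto a\cdot\mu x$, form the group $\Hb\rtimes\R_+$. It
has the left invariant frame
$$D_0=\mu\partial_\mu,\qquad D_l=\mu^{d_l}X_l\ \text{ (acting on $a$)},\qquad
(d_1,d_2,d_3)=(1,1,2).$$
We fix a left invariant Riemannian distance $d$ on this group and on its powers.
Set
$$U(x)=2\big((1+x_1^2+x_2^2)^2+x_3^2\big)^{-1/2},\qquad
U_z(x)=\mu^{-1}U(z^{-1}x).$$
Direct computation gives $-\Delta U=U^3$, $|D_lU_z|+|D_mD_lU_z|\le CU_z$, and
\begin{equation}\label{e:const}
\int U^3=16\pi,\qquad\int U^4=\int(x_1^2+x_2^2)U^4=4\pi^2 .
\end{equation}
The values of $D_lU_z$ at the identity are $\psi_0=-U-\Xi U$ and
$\psi_l=-\widetilde X_lU$. Here $\Xi=x_1\partial_1+x_2\partial_2+2x_3\partial_3$,
and $\widetilde X_l$ is the right invariant field equal to $X_l$ at $0$. Let
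$\mathcal D=\{V\in L^4(\Hb):\nabla V\in L^2\}$, where $\nabla=(X_1,X_2)$. We use the
following classical facts.
\begin{itemize}
\item[(A)] \cite{FS,JL1} The embedding $\Sp\subset L^s$ is continuous for $s=4$ and
compact for $s<4$. The kernel $G_0$ is symmetric, smooth off the diagonal and
bounded below by a positive constant. On $\Hb$ the fundamental solution of
$-\Delta$ is $1/(8\pi|x|_\Hb^2)$. Nonzero critical points of $I_\e$ are positive
classical solutions of $Lu=Ku^{3-\e}$.
\item[(B)] \cite{JL2} The nonzero nonnegative solutions $V\in\mathcal D$ of
$-\Delta V=V^3$ are the $U_z$.
\item[(C)] \cite{F}, via the Cayley transform (see also \cite{MU}). The spectrum of
$-\Delta V=\lambda U^2V$ on $\mathcal D$ consists of the numbers $(2j+1)(2l+1)$,
$j,l\ge0$. The eigenspace of $1$ is $\R U$, and that of $3$ has basis
$\psi_0,\dots,\psi_3$.
\end{itemize}

A \emph{chart} is a small ball $\Omega=\{|x|_\Hb<\mathrm{const}\}$ in the
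coordinates centered at some $y$. On it $L(f\psi)=-f^3\Delta\psi$ and the volume is
$f^{-4}dx$. For $x\in M$ and $x'\in\Omega$ put
$$H(x,x')=G_0(x,x')-\mathbf 1_\Omega(x)\frac{f(x)f(x')}{8\pi|x'^{-1}x|_\Hb^2}.$$
By hypoellipticity $H$ is smooth on $\Omega\times\Omega$, up to the boundary.

From now on quantities depend on an index $n\to\infty$, which we omit. We pass to
subsequences freely.

\begin{df}
Fix a critical point $w$ of $I_0$ and charts $\Omega_1,\dots,\Omega_p$ with centers
$y_i$, any two of them equal or disjoint. Let $z=(z_1,\dots,z_p)$,
$z_i=(a_i,\mu_i)$, with $a_i$ in a fixed compact subset of $\Omega_i$. Put
$$e_{ij}=\frac{\mu_i\mu_j}{\mu_i^2+\mu_j^2+|a_j^{-1}a_i|_\Hb^2}\quad
\text{if $i\ne j$ and $\Omega_i=\Omega_j$},\qquad e_{ij}=0\quad\text{otherwise}.$$
The sequence $(\e,z)$ is \emph{admissible} if $0<\e\to0$, $\mu_i\to0$,
$e_{ij}\to0$ and $\liminf\mu_i^\e>0$.
\end{df}

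Let $f_i$, $H_i$ be the functions attached to $\Omega_i$. For an admissible
sequence set
$$\delta_i=\mathbf 1_{\Omega_i}f_iU_{z_i},\qquad
\varphi_i=L^{-1}(\delta_i^3)=\delta_i+h_i,\qquad
\alpha_i=(K(a_i)\mu_i^\e)^{-1/(2-\e)},$$
$$W=W_z=w+\sum_i\alpha_i\varphi_i,\qquad Z_{il}=D_{il}\varphi_i,\qquad
\V_z=\{Z_{il}:1\le i\le p,\ 0\le l\le3\}^\perp,$$
where $D_{il}$ is $D_l$ acting on $z_i$. The $\alpha_i$ are bounded above and away
from $0$. Changing the radii of the charts changes $W$ by $o(1)$ in $\Sp$. Errors
are measured by
$$\mu=\max_i\mu_i,\qquad\omega=\|w\|_\infty+\mu,\qquad
E=\e+\mu\omega+\sum_{i,j}e_{ij},\qquad\kappa=\sum_i\mu_i|\nabla K(a_i)| .$$
Note that $D_{il}\alpha_i=O(\kappa+E)$. Finally put $B_0=\omega$ and
$B_i=\delta_i$ for $i\ge1$.

\begin{lem}\label{l:basic}
{\rm(a)} Uniformly on $M$, $|h_i|+|D_{il}h_i|\le C\mu_i$ and
$h_i=16\pi\mu_i\big(H_i(\cdot,a_i)/f_i(a_i)+o(1)\big)$.

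\noindent{\rm(b)} For $i\ne j$, $\|\delta_i^2\delta_j\|_{4/3}\le Ce_{ij}$. For
$0\le i\neq j\le p$, $\|B_i^2B_j\|_{4/3}\le CE$ and $\|B_iB_j\|_2^2\le CE^{4/3}$.
\end{lem}

\begin{proof}
(a) The function $U_{z_i}$ is the potential of $U_{z_i}^3$ on $\Hb$, and
$U_{z_i}^3\le C\mu_i^3(1+|x|_\Hb)^{-6}$ outside $\Omega_i$. Hence
$$h_i(x)=\int_{\Omega_i}H_i(x,x')f_i(x')^{-1}U_{z_i}^3(x')\,dx'+O(\mu_i^3),$$
and likewise after applying $D_{il}$. Now $U_{z_i}^3/\mu_i$ concentrates at $a_i$
with mass $16\pi$. The functions $H_i(x,\cdot)$ are bounded in $L^1(\Omega_i)$ and
in $C^1_{loc}(\Omega_i)$, uniformly in $x$. This gives (a).

(b) We have $\|\delta_i^2\|_{4/3}+\|\delta_i\|_{4/3}\le C\mu_i$, which settles the
bound on $B_i^2B_j$ when an index is $0$. Let $\Omega_i=\Omega_j$,
$P_i=\mu_i^2+|a_i^{-1}x|_\Hb^2$ and $T=\mu_i\mu_j/e_{ij}$. Then
$\delta_i\le C\mu_i/P_i$ and $T\le2(P_i+P_j)$. Splitting according to whether
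$P_j\ge T/4$ or $P_j<T/4\le P_i$, we get
$$\int\delta_i^{8/3}\delta_j^{4/3}\le C\Big(\frac{\mu_j}{T}\Big)^{4/3}\mu_i^{4/3}
+C\Big(\frac{\mu_i}{T}\Big)^{8/3}\mu_j^{4/3}T^{2/3}\le Ce_{ij}^{4/3}.$$
Lastly $\|B_iB_j\|_2^2\le\|B_i^2B_j\|_{4/3}^{2/3}\|B_j^2B_i\|_{4/3}^{2/3}$ by
Cauchy--Schwarz.
\end{proof}

If $v$ is bounded in $\Sp$, the rescaled functions $\mu_i(v/f_i)(a_i\cdot\mu_ix)$
converge along a subsequence, weakly in $L^4$ and in $S^2_{1,loc}$, to some
$V_i\in\mathcal D$. We call $V_i$ the \emph{profile} of $v$ at $z_i$. Then
\begin{equation}\label{e:profile}
\langle v,\varphi_i\rangle\to\int U^3V_i,\qquad
\langle v,Z_{il}\rangle\to3\int U^2\psi_lV_i,\qquad
\int\delta_i^2v^2\to\int U^2V_i^2 .
\end{equation}
By Lemma~\ref{l:basic}, $\varphi_i$ and $Z_{il}$ have profiles $U$ and $\psi_l$ at
$z_i$, and profile $0$ at the other $z_j$.

The next statement is Struwe's decomposition \cite{St} in our setting. Its proof
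starts with Hedberg's argument \cite{He}.

\begin{pro}\label{p:dec}
Let $0<\e\to0$ and let $u$ be a bounded sequence of critical points of $I_\e$.
Along a subsequence, $u$ converges weakly to a critical point $w$ of $I_0$, and
$\|u-W_z\|\to0$ for an admissible sequence with $p\ge0$ and $a_i\to y_i$.
\end{pro}

\begin{proof}
For $v\in\Sp$ let $N=\sup_{a,\,t\le1}t^{-3}\int_{B(a,t)}|v|\le C\|v\|$, where the
balls are Carnot--Carath\'eodory balls. Let $\mathcal M$ be the maximal function of
$|\nabla_\theta v|$. Summing the $L^1$ Poincar\'e inequality \cite{J} over dyadic
balls gives $|v|\le C(t\mathcal M+N/t)$ almost everywhere, for $t\le1$. Optimizing
in $t$ gives $v^2\le CN(\mathcal M+N)$. By the maximal theorem,
\begin{equation}\label{e:hed}
\|v\|_4^4\le CN^2\|v\|^2 .
\end{equation}

The weak limit $w$ is critical by (A). Suppose that $z_1,\dots,z_p$ have been found
so that $v=u-W_z$ has zero profile at each of them; we start with $p=0$. By
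\eqref{e:profile}, $\|u\|^2\ge4\pi^2p/\max K+o(1)$, so $p$ is bounded. If
$\|v\|_4\to0$ we are done, since $Lv$ is bounded in $L^{4/3}$ and
$\|v\|^2=\int vLv$.

Otherwise \eqref{e:hed} gives $z_{p+1}=(a,t)$ with $t^{-3}\int_{B(a,t)}|v|\ge c>0$.
Here $t\to0$, because $v\to0$ in $L^1$. Let $a\to y$. Take a chart centered at $y$,
and shrink the charts so that they are equal or disjoint. The profile of $v$ at
$z_{p+1}$ is nonzero. Hence $d(z_i,z_{p+1})\to\infty$ whenever the two charts
agree, that is, $e_{i,p+1}\to0$. By Lemma~\ref{l:basic}, whose proof does not use
the condition on $\mu_i^\e$, the profile of $W_z$ at $z_{p+1}$ is zero. So $u$ has
a nonzero profile $V\ge0$ there. Rescaling the equation gives
$$-\Delta V=\beta K(y)V^3,\qquad\beta=\lim t^\e .$$
As $V\in\mathcal D$ is nonzero, $\beta>0$. By (B), after multiplying $z_{p+1}$ on
the right by a fixed group element, $V=(\beta K(y))^{-1/2}U=(\lim\alpha_{p+1})U$.
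Thus $p$ can be increased by one, and the process must stop.
\end{proof}

\begin{lem}\label{l:coord}
For an admissible sequence there are $d_0,\varrho_0,C>0$ with the following
property for large $n$. If $\|u-W_z\|<\varrho_0$, exactly one $z'$ with
$d(z,z')\le d_0$ satisfies $u-W_{z'}\in\V_{z'}$. It is a $C^2$ function of $u$, and
$d(z,z')\le C\|u-W_z\|$.
\end{lem}

\begin{proof}
By \eqref{e:profile}, the Gram matrix of the $Z_{il}$ tends to a positive definite
block diagonal matrix. Also $D_{jm}W=\alpha_jZ_{jm}+o(1)$ and
$\|D_{jm}Z_{il}\|\le C$. All this holds uniformly for $d(z,z')\le1$. So, in the
frame $D_{jm}$, the differential of the $C^2$ map
$z'\mapsto(\langle u-W_{z'},Z_{il}(z')\rangle)_{i,l}$ is a fixed invertible matrix
plus $o(1)+O(\|u-W_z\|+d(z,z'))$. The value of this map at $z$ is $O(\|u-W_z\|)$.
Translate $z$ to the identity and apply the inverse function theorem.
\end{proof}

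\section{Blowing-up solutions of the subcritical problem}

\subsection{Expansion of the gradient}

Put $W_0=w+\sum_j\alpha_jh_j$, so that $|W_0|\le C\omega$.

\begin{pro}\label{p:exp}
For an admissible sequence,
\begin{equation}\label{e:size}
\|\nabla I_\e(W)\|+\|\nabla^2I_\e(W)Z_{il}\|\le C(\kappa+E),
\end{equation}
\begin{equation}\label{e:pot}
\Big\|Kg'(W)-3Kw^2-3\sum_j\delta_j^2\Big\|_2\to0 .
\end{equation}
Moreover, with $l=1,2,3$ in the second formula,
\begin{align}
-I_\e'(W)Z_{i0}&=\pi^2\alpha_i\Big(\e+\mu_i^2\frac{\Delta K(a_i)}{2K(a_i)}\Big)
+16\pi\mu_i\frac{W_0(a_i)}{f_i(a_i)}+\sum_{j\ne i}c_{ij}e_{ij}+o(E),
\label{e:scale}\\
-I_\e'(W)Z_{il}&=\pi^2\alpha_i\mu_i^{d_l}
\Big(\frac{X_lK(a_i)}{K(a_i)}+o(1)\Big)+O\Big(\sum_je_{ij}\Big)+o(E).
\label{e:point}
\end{align}
The $c_{ij}$ are bounded, and $c_{ij}\ge c>0$ when $\mu_i\le\mu_j$.
\end{pro}

\begin{proof}
Write $D=D_{il}$ and $W_j=\alpha_j\delta_j$ for $j\ge1$, so that
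$W=\sum_{j=0}^pW_j$. On $\Omega_j$ put
$b_j=K(a_j)^{-1}K\cdot(\mu_j\delta_j)^{-\e}$. The choice of $\alpha_j$ gives
$$Kg(W_j)=\alpha_jb_j\delta_j^3,\qquad Kg'(W_j)=(3-\e)b_j\delta_j^2 .$$
By admissibility $B_j^{-\e}\le C$ wherever $B_j\ne0$, and $b_j$ is bounded. At the
point $a_j\cdot\mu_jx$ we have $|1-b_j|\le C(\kappa+E)(1+|x|_\Hb^2)$. Since
$(1+|x|_\Hb^2)U^3\in L^{4/3}(\Hb)$,
\begin{equation}\label{e:b}
\|(1-b_j)\delta_j^3\|_{4/3}\le C(\kappa+E),\qquad\|(1-b_j)\delta_j\|_4\to0 ;
\end{equation}
the second statement follows by dominated convergence.

\emph{Step 1: sizes.} We have $R:=LW-Kg(W)=\sum_{j=0}^pR_j-KS$, where
$$R_0=K(w^3-g(W_0)),\qquad R_j=\alpha_j(1-b_j)\delta_j^3,\qquad
S=g(W)-\sum_{j=0}^pg(W_j).$$
Here $|R_0|\le C(\e+\mu\omega^2)\le CE$ and $|S|\le C\sum_{j\ne m}B_j^2B_m$. So
$\|R\|_{4/3}\le C(\kappa+E)$. Next, $L$ applied to $\nabla^2I_\e(W)Z_{il}$ equals
$$\big(3-(3-\e)b_i\big)\delta_i^2D\delta_i
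-K\big(g'(W)-g'(W_i)\big)D\delta_i-Kg'(W)Dh_i .$$
The last two terms are bounded by $C\sum_{j\ne m}B_j^2B_m$ and $C\mu\sum_jB_j^2$,
so they are $O(E)$ in $L^{4/3}$. With \eqref{e:b} this proves \eqref{e:size}.
Similarly \eqref{e:pot} follows from \eqref{e:b} and
$|g'(W)-\sum g'(W_j)|\le C\sum_{j\ne m}B_jB_m$.

\emph{Step 2: reduction to two integrals.} We have
$I_\e'(W)Z_{il}=\int R(D\delta_i+Dh_i)$. For $j\ge1$, H\"older's inequality and
\eqref{e:b} give $\|R_j\|_1=o(\mu)$. Hence $\int R\,Dh_i=o(E)$. For
$j\notin\{0,i\}$,
$$\int|R_j|\delta_i\le C\|(1-b_j)\delta_j\|_4\|\delta_j^2\delta_i\|_{4/3}=o(E),$$
and $\int|R_0|\delta_i\le CE\mu$. Let $Y=W-W_i$. The elementary inequality
$|g(s+t)-g(s)-g(t)-g'(s)t|\le C|s||t|^{2-\e}$ and Lemma~\ref{l:basic}(b) give
$$\int|S-g'(W_i)Y|\,\delta_i\le
C\sum_{j\ne i}\sum_{m\ne j}\int(B_iB_j)(B_jB_m)\le CE^{4/3}.$$
As $\|\delta_i^2Y\|_{4/3}\le CE$, by \eqref{e:b} we may replace $Kg'(W_i)$ by
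$3\delta_i^2$ at the cost of $o(E)$. Therefore
\begin{equation}\label{e:two}
-I_\e'(W)Z_{il}=-\int R_i\,D\delta_i+\int D(\delta_i^3)\,Y+o(E).
\end{equation}

\emph{Step 3: the first integral.} Extend $Kf_i^{-\e}$ from $\Omega_i$ to a
function $\widetilde K\in C^2_c(\Hb)$ with a fixed cutoff, and put
$\widehat K(x)=\widetilde K(a_i\cdot\mu_ix)$. Rescale, use $\int U^3\psi_l=0$, and
integrate by parts:
$$-\int R_i\,D\delta_i=\frac{\alpha_i}{K(a_i)}\int_\Hb\widehat KU^{q-1}\psi_l
+O(\mu^3)=\frac{\alpha_i}{qK(a_i)}\int_\Hb J_lU^q+O(\mu^3),$$
where $J_0=\e\widehat K+\Xi\widehat K$ and $J_l=\widetilde X_l\widehat K$ for
$l\ge1$. For $l\ge1$, the function $\mu_i^{-d_l}J_l$ is bounded and equals
$X_lK(a_i)+o(1)$ locally uniformly. For $l=0$, Taylor's formula gives
$$\Xi\widehat K=\mu_i\sum_{m\le2}x_mX_m\widetilde K(a_i)
+\mu_i^2\Big(2x_3X_3\widetilde K(a_i)
+\sum_{m,m'\le2}x_mx_{m'}X_mX_{m'}\widetilde K(a_i)\Big)+\mu_i^2\,o(1)|x|_\Hb^2,$$
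with $o(1)$ bounded and tending to $0$ pointwise. Odd terms integrate to zero. By
\eqref{e:const} and dominated convergence we obtain the first terms of
\eqref{e:scale} and \eqref{e:point}.

\emph{Step 4: the second integral.} Here $Y=W_0+\sum_{j\ne i}\alpha_j\delta_j$.
Differentiating $\int U_z^3=16\pi\mu$ shows that $3\int U^2\psi_l$ is $16\pi$ for
$l=0$, and $0$ otherwise. By Lemma~\ref{l:basic}(a), $W_0/\omega$ is bounded and
has oscillation $o(1)$ on shrinking neighborhoods of $a_i$. So the contribution of
$W_0$ is
$$\mu_i\int3U^2\psi_l\,(W_0/f_i)(a_i\cdot\mu_ix)\,dx=
\begin{cases}16\pi\mu_iW_0(a_i)/f_i(a_i)+o(E),&l=0,\\ o(E),&l\ge1.\end{cases}$$
The contribution of $\delta_j$ is $O(e_{ij})$ by Lemma~\ref{l:basic}(b). Suppose
that $\Omega_i=\Omega_j$ and $\mu_i\le\mu_j$. Then $e_{ij}\to0$ gives
$\mu_i^2=o(\mu_j^2+|a_j^{-1}a_i|_\Hb^2)$, so
$U_{z_j}(a_i\cdot\mu_ix)/U_{z_j}(a_i)\to1$ locally uniformly. By H\"older's
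inequality, the region $|x|_\Hb>t$ contributes at most
$Ce_{ij}\|U\|_{L^4(|x|_\Hb>t)}$. As $\mu_iU_{z_j}(a_i)$ is comparable to $e_{ij}$,
$$\int D_{i0}(\delta_i^3)\,\delta_j=(16\pi+o(1))\mu_iU_{z_j}(a_i)\ge ce_{ij}.
\qedhere$$
\end{proof}

Let $P$ be the orthogonal projection onto $\V_z$.

\begin{lem}\label{l:red}
Consider an admissible sequence with $w$ zero or nondegenerate. There is $c>0$ such
that, for each small $\varrho>0$ and large $n$, the restriction of $I_\e$ to
$\{W+v:v\in\V_z,\ \|v\|<\varrho\}$ has exactly one critical point $W+\bar v$. It is
nondegenerate, $\|P\nabla I_\e(W+v)\|\ge c\|v-\bar v\|$ on this set, and
\begin{equation}\label{e:vbar}
\|\bar v\|+\|\nabla I_\e(W+\bar v)\|\le C(\kappa+E),\qquad
I_\e'(W+\bar v)Z_{il}=I_\e'(W)Z_{il}+O(\kappa^2)+o(E).
\end{equation}
If $w=0$ and the charts are pairwise disjoint, this critical point of the
restriction has index $p$.
\end{lem}

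\begin{proof}
We claim that $P\nabla^2I_\e(W)$ is uniformly invertible on $\V_z$. If not, there
are unit vectors $v\in\V_z$ with $P\nabla^2I_\e(W)v\to0$. By \eqref{e:size} we can
drop $P$, and by \eqref{e:pot}
$$\langle v,\psi\rangle=3\int\Big(Kw^2+\sum_j\delta_j^2\Big)v\psi+o(\|\psi\|).$$
Fixed test functions show that the weak limit of $v$ lies in the kernel of
$L-3Kw^2$, so it is zero. Test functions rescaled to $z_i$ show, by
Lemma~\ref{l:basic}(b), that $-\Delta V_i=3U^2V_i$. Then $V_i=0$ by (C),
\eqref{e:profile} and $v\in\V_z$. Taking $\psi=v$ gives $1=o(1)$, which proves the
claim. The Hessian is uniformly Lipschitz, so the contraction principle gives
$\bar v$ and the lower bound. Estimate \eqref{e:vbar} follows from \eqref{e:size}
and Taylor's formula.

Now let $w=0$ and let the charts be disjoint. We have $P\varphi_i-\varphi_i\to0$,
and the matrix of the Hessian on the $P\varphi_i$ tends to $-8\pi^2\,\mathrm{Id}$.
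So the index is at least $p$. If it were larger, the Hessian would be negative on a
unit vector $v\in\V_z$ orthogonal to all the $\varphi_i$. Its profiles would be
orthogonal to $U$ and to the $\psi_l$. They satisfy $\sum\int|\nabla V_i|^2\le1$,
as one sees by testing with rescaled functions of disjoint supports. The next
eigenvalue in (C) is $5$, so
$1\le3\sum\int U^2V_i^2\le\frac35\sum\int|\nabla V_i|^2\le\frac35$, a
contradiction.
\end{proof}

\subsection{Ruling out towers, clusters and nonzero weak limits}

From now on $(C_0)$ and $(C_1)$ hold. For $\tau=\{y_1,\dots,y_p\}\in\mathcal F$ the
function
$$\gamma_\tau(s)=\frac34\,s\cdot M(\tau)s-\sum_i\frac{\log s_i}{K(y_i)},\qquad
s\in(0,\infty)^p,$$
is proper and has positive definite Hessian. Let $s^\tau$ be its only critical
point.

\begin{pro}\label{p:blow}
Assume that all elements of $\Nk$ are nondegenerate. Let $0<\e\to0$, and let $u$ be
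a bounded sequence of critical points of $I_\e$ of index at most $k+1$. Along a
subsequence, either $u$ converges in $\Sp$ to an element of $\Nk\cup\{0\}$, or
there is $\tau=\{y_1,\dots,y_p\}\in\mathcal F$ such that
$$u=\sum_i\alpha_i\varphi_i+v,\qquad v\in\V_z,\quad\|v\|\to0,\quad
a_i\to y_i,\quad\mu_i/\sqrt\e\to s_i^\tau .$$
\end{pro}

\begin{proof}
Apply Proposition~\ref{p:dec}. Since $I_\e''(u)[\psi,\psi]\to I_0''(w)[\psi,\psi]$
for each $\psi$, the index of $w$ is at most $k+1$. So $w\in\Nk\cup\{0\}$, and we
are done if $p=0$. Let $p\ge1$. By Lemmas~\ref{l:coord} and \ref{l:red} we may
assume that $u=W+\bar v$. Then the right sides of \eqref{e:scale} and
\eqref{e:point} are $O(\kappa^2)+o(E)$.

Order the scales as $\mu_1\le\dots\le\mu_p=\mu$. Since $w\ge c\|w\|_\infty$ and
$W_0=w+O(\mu)$, formula \eqref{e:scale} gives
$$\e+\mu_i\|w\|_\infty+\sum_{j>i}e_{ij}\le
C\Big(\mu_i\mu+\kappa^2+\sum_{j<i}e_{ij}\Big)+o(E).$$
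For $j<i$, the term $e_{ij}$ appears on the left of the $j$-th inequality. By
induction on $i$,
\begin{equation}\label{e:ind}
\e+\mu_i\|w\|_\infty+\sum_{j>i}e_{ij}\le C(\mu_i\mu+\kappa^2)+o(E).
\end{equation}
Summing and using $\kappa\le C\mu$, we get $E\le C\mu^2$. In particular $w=0$.

Let $s_i=\lim\mu_i/\mu$, $\sigma=\lim\e/\mu^2$ and $\mathcal I=\{i:s_i>0\}$. The
points $y_i$, $i\in\mathcal I$, are distinct, for otherwise some
$e_{ij}/\mu^2\to\infty$. For $i\in\mathcal I$, formula \eqref{e:point} with $l=1,2$
gives $\nabla K(y_i)=0$. Hence $\kappa=o(\mu)$. Now \eqref{e:ind} with
$i\notin\mathcal I$ shows two things: all the $e_{ij}$ are $o(\mu^2)$, and
\begin{equation}\label{e:sigma}
\sigma=0\quad\text{unless}\quad\mathcal I=\{1,\dots,p\}.
\end{equation}
Formula \eqref{e:point} with $l=3$ then gives $X_3K(y_i)=0$ for $i\in\mathcal I$.
So $\tau=\{y_i:i\in\mathcal I\}$ consists of critical points of $K$, and at these
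points $\Delta K=\Delta_\theta K$.

For $i\in\mathcal I$ we have $\mu_i^\e\to1$, so $\alpha_i\to K(y_i)^{-1/2}$. By
Lemma~\ref{l:basic}(a), with $G(y_i,y_i)$ read as $A_{y_i}$,
$$16\pi\,\frac{W_0(a_i)}{\mu}\to
3\pi^2\sum_{j\in\mathcal I}\frac{G(y_i,y_j)\,s_j}{K(y_j)^{1/2}} .$$
Multiply \eqref{e:scale} by $\alpha_i/(\pi\mu)^2$ and pass to the limit:
\begin{equation}\label{e:limit}
\frac32\,s_i\,(M(\tau)s)_i=\frac{\sigma}{K(y_i)}\qquad(i\in\mathcal I).
\end{equation}
The off-diagonal entries of $M(\tau)$ are negative, so $M_{ii}\ge0$. By $(C_0)$,
$\tau\subset\mathcal K_+$. For the same reason $\rho(\tau)$ has an eigenvector
$\xi\ne0$ with nonnegative entries, and
$$\rho(\tau)\,\xi\cdot s=\frac{2\sigma}{3}\sum_{i\in\mathcal I}
\frac{\xi_i}{s_iK(y_i)} .$$
By $(C_1)$ both $\sigma$ and $\rho(\tau)$ are positive. So $\tau\in\mathcal F$, and
$\mathcal I=\{1,\dots,p\}$ by \eqref{e:sigma}. Finally \eqref{e:limit} says that
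$s/\sqrt\sigma$ is a critical point of $\gamma_\tau$.
\end{proof}

\subsection{The contribution of an element of $\mathcal F$}

Fix disjoint charts at the critical points of $K$. For
$\tau=\{y_1,\dots,y_p\}\in\mathcal F$ take $w=0$ and $\mu_i=\sqrt\e\,s_i$, and
regard $z$ as $(a,s)\in\R^{3p}\times\R^p$. With Euclidean norms and
$r_0=\frac12\min_is_i^\tau$, set
$$Q_\tau=\{|a|<r,\ |s-s^\tau|<r_0\},\qquad
\mathcal T_\tau=\{W_z+v:z\in Q_\tau,\ v\in\V_z,\ \|v\|<\varrho\}.$$
For small $r$, every sequence in $Q_\tau$ with $\e\to0$ is admissible. So the
preceding estimates hold uniformly on $Q_\tau$, since otherwise some sequence would
violate them. Their constants do not grow when $r$ decreases.

\begin{pro}\label{p:mod}
Fix $\varrho$ small, and then $r$ small. For all small $\e>0$ the sets
$\mathcal T_\tau$ are open and disjoint, and there is $F\in C^2(\Sp)$ with the
following properties.
\begin{itemize}
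\item[\rm(i)] $|F-I_\e|\le1$, and $F-I_\e$ is supported in
$\bigcup_\tau\mathcal T_\tau$.
\item[\rm(ii)] $F$ has exactly one critical point in each $\mathcal T_\tau$. It is
nondegenerate, of index $\iota(\tau)+1$.
\item[\rm(iii)] $\nabla F(u)=\beta(u)u-\mathcal C(u)$, where $\beta\ge1$ is a
bounded $C^1$ function and $\mathcal C$ is a compact $C^1$ map.
\end{itemize}
\end{pro}

\begin{proof}
\emph{Step 1: coordinates.} The sets $\mathcal T_\tau$ are disjoint for small
$\varrho$, because $W_z$ has $L^4$ norm at least $c$ on the charts of $\tau$ and
$o(1)$ on the others. If $W_z+v=W_{z'}+v'$ in $\mathcal T_\tau$, then
$\|\alpha_iU_{z_i}-\alpha_i'U_{z_i'}\|_{L^4(\Hb)}\le C\varrho+o(1)$. The map
$\zeta\mapsto U_\zeta$ is injective and tends weakly to $0$ at infinity. So, by
invariance, $d(z,z')\le d_0$ if $\varrho$ is small. By Lemma~\ref{l:coord}, $z=z'$,
the set $\mathcal T_\tau$ is open, and $(z,v)$ are $C^2$ coordinates on it.

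\emph{Step 2: the reduced energy.} Let $\Phi(z)=I_\e(W_z+\bar v(z))$, which is
$C^2$ by the implicit function theorem. On $Q_\tau$ we have $e_{ij}=0$, $E\le C\e$
and $\kappa\le Cr\sqrt\e$. The vector $\nabla I_\e(W+\bar v)$ lies in the span of
the $Z_{jm}$, and
$\langle Z_{jm},D_{il}\bar v\rangle=-\langle D_{il}Z_{jm},\bar v\rangle$. Together
with $D_{il}\alpha_i=O(\kappa+E)$ and \eqref{e:vbar}, this gives
$$D_{il}\Phi=\alpha_iI_\e'(W)Z_{il}+O(r^2\e)+o(\e).$$
We compare $\Phi$ with
$$\Psi(a,s)=\pi^2\sum_i\frac1{K(a_i)}+\pi^2\e\,\gamma_\tau(s),$$
and set $\Theta=\Phi-\Psi-\inf_{Q_\tau}(\Phi-\Psi)$. Insert \eqref{e:point} and
\eqref{e:scale}, use $\alpha_i^2K(a_i)\to1$, and compute as for \eqref{e:limit}.
For $\e$ small in terms of $r$ we obtain
\begin{equation}\label{e:theta}
|\nabla_a\Theta|\le Cr^2,\qquad|\nabla_s\Theta|\le o_r(1)\,\e,\qquad
0\le\Theta\le Cr^3,
\end{equation}
where $o_r(1)\to0$ as $r\to0$. The third bound follows from the first two.

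\emph{Step 3: the modification.} Let $\eta$ be smooth and nonincreasing, equal to
$1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put
$\chi(z)=\eta(|a|^2/r^2)\,\eta(|s-s^\tau|^2/r_0^2)$. Define
$$F(W_z+v)=I_\e(W_z+v)-\eta(\|v\|^2/\varrho^2)\,\chi(z)\,\Theta(z)$$
on each $\mathcal T_\tau$, and $F=I_\e$ elsewhere. Then (i) holds. The gradients of
the components of $u\mapsto z$ lie in the span of the $Z_{il}$, with bounded
coefficients for fixed $\e$. Also $v=u-W_z$, and $\nabla I_\e$ is the identity
minus a compact map. This gives (iii), with
$\beta=1-2\varrho^{-2}\eta'\chi\Theta\ge1$.

Consider a critical point of $F$ in $\mathcal T_\tau$. Where $\|v\|\ge\varrho/2$,
the gradient of $F$ along $\V_z$ has norm at least $c\varrho/4-Cr^3/\varrho>0$.
Where $\|v\|<\varrho/2$, we have $F=I_\e-\chi\Theta$. Hence $v=\bar v(z)$, and $z$
is a critical point of
$$\widetilde\Phi=\Phi-\chi\Theta=\Psi+(1-\chi)\Theta+\mathrm{const}.$$
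If $|a|\ge r/2$, then $|\nabla_a\widetilde\Phi|\ge cr-Cr^2>0$, by $(C_0)$ and
\eqref{e:theta}. If $|s-s^\tau|\ge r_0/2$, let $\partial_\nu$ be the radial
derivative in $s-s^\tau$. Since $\Theta\ge0$, $\partial_\nu\chi\le0$ and
$\gamma_\tau$ is strictly convex,
$$\partial_\nu\widetilde\Phi\ge\partial_\nu\Psi-|\nabla_s\Theta|
\ge(c-o_r(1))\,\e>0 .$$
On the rest of $Q_\tau$ we have $\widetilde\Phi=\Psi+\mathrm{const}$. Its only
critical point is $(0,s^\tau)$, which is nondegenerate of index
$\sum_i(3-m(K,y_i))$. Adding the index $p$ along the fiber, from Lemma~\ref{l:red},
gives (ii).
\end{proof}

\section{Proof of the main theorem}

Let $N_j$ be the number of solutions of $(P_K)$ with $\morse(w)=j$, and let
$N_j^\infty$ be the number of $\tau\in\mathcal F$ with $\iota(\tau)=j$.

\begin{pro}\label{p:morse}
Assume that $\Nk$ is finite, possibly empty, and that its elements are
nondegenerate. Then
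\begin{equation}\label{e:morse}
\sum_{j=0}^{l}(-1)^{l-j}(N_j+N_j^\infty)\ge(-1)^l\qquad(-1\le l\le k).
\end{equation}
\end{pro}

\begin{proof}
Let $\phi>0$ be the first eigenfunction of $L$, with eigenvalue $\lambda$. For
$u\in\Sp$ and $t\ge0$,
\begin{equation}\label{e:push}
I_\e(u+t\phi)-I_\e(u)=\int_M\int_u^{u+t\phi}\big(\lambda s-Kg(s)\big)\,ds
\le\int_M\int_0^\infty\big(\lambda s-Kg(s)\big)_+ds\le C_1,
\end{equation}
with $C_1$ independent of $u$, $t$ and $\e$. Moreover $I_\e(u+t\phi)\to-\infty$ as
$t\to\infty$, uniformly for bounded $u$. Put $C_2=C_1+2$.

Take $F$ from Proposition~\ref{p:mod}, with $\varrho$ so small that the sets
$\mathcal T_\tau$ stay away from $\Nk\cup\{0\}$. This is possible because
$W_z\rightharpoonup0$ and $\|W_z\|\ge c$. These sets are bounded uniformly in $\e$.
So we can fix $\Lambda$, independent of $\e$, such that $|F|<\Lambda-C_2-2$ on them
and near $\Nk\cup\{0\}$. Put $\Lambda'=\Lambda+C_2$.

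Outside the $\mathcal T_\tau$, the critical points of $F$ are those of $I_\e$.
Those with $F\le\Lambda'+2$ are bounded uniformly in $\e$. If they also have index
at most $k+1$, Proposition~\ref{p:blow} shows that they approach $\Nk\cup\{0\}$ as
$\e\to0$, because its second alternative would place them in some
$\mathcal T_\tau$. By the implicit function theorem, exactly one critical point
lies near each element of $\Nk\cup\{0\}$, and it is nondegenerate with the same
index. Fix a small $\e$. Then the critical points of $F$ with $F\le\Lambda'+2$ and
index at most $k+1$ are nondegenerate and lie below $\Lambda-2$. The number $c_j$
of those of index $j$ is given by
\begin{equation}\label{e:count}
c_0=1,\qquad c_{j+1}=N_j+N_j^\infty\quad(0\le j\le k).
\end{equation}
Also, all critical values of $F$ exceed $-\Lambda+C_2+2$.

It remains to remove possible degenerate critical points of higher index. By (iii),
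$\nabla F$ is a $C^1$ Fredholm map of index $0$. By the Sard--Smale theorem
\cite{Sm} it has arbitrarily small regular values $\xi$ with
$\langle\xi,\phi\rangle>0$. The functional $F_\xi=F-\langle\xi,\cdot\rangle$ has
only nondegenerate critical points. Outside a bounded set,
$$qF_\xi(u)-F_\xi'(u)u=\Big(\frac q2-1\Big)\|u\|^2-(q-1)\langle\xi,u\rangle .$$
With (iii), this gives the Palais--Smale condition. It also shows that, as
$\xi\to0$, critical points of $F_\xi$ below $\Lambda'+1$ subconverge to critical
points of $F$. The index is lower semicontinuous, and nondegenerate critical points
persist uniquely. So for small $\xi$ the critical points of $F_\xi$ of index at
most $k+1$ below $\Lambda'+1$ are counted by \eqref{e:count} and lie below
$\Lambda-1$. There is no critical value below $-\Lambda+C_2+1$. Decreasing
$\Lambda$ and increasing $\Lambda'$ slightly, we may assume that both are regular
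values.

Write $\Sigma^t=\{F_\xi\le t\}$ and use homology with rational coefficients. By
\eqref{e:push} and (i), $F_\xi(u+t\phi)\le F_\xi(u)+C_2$ for all $t\ge0$. For large
$t$, translation by $t\phi$ carries any given compact set into $\Sigma^{-\Lambda}$.
Hence the map induced by inclusion,
$$H_j(\Sigma^{\Lambda},\Sigma^{-\Lambda})\longrightarrow
H_j(\Sigma^{\Lambda'},\Sigma^{-\Lambda+C_2}),$$
is zero. On the other hand, by Morse theory \cite[Chapter I]{Ch},
$\Sigma^{-\Lambda+C_2}$ retracts by deformation onto $\Sigma^{-\Lambda}$, and
$\Sigma^{\Lambda'}$ is obtained from $\Sigma^\Lambda$ by attaching cells of
dimension at least $k+2$. So the same map is injective for $j\le k$. The Betti
numbers $\beta_j$ of $(\Sigma^\Lambda,\Sigma^{-\Lambda})$ therefore vanish for
$j\le k$. For $m\le k+1$, the Morse inequalities give
$$\sum_{j=0}^m(-1)^{m-j}c_j\ge\sum_{j=0}^m(-1)^{m-j}\beta_j\ge0 .$$
With \eqref{e:count} and $m=l+1$, this is \eqref{e:morse}.
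\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that all elements of $\Nk$ are nondegenerate. If $\Nk$ is infinite, the
lower bound is trivial. Otherwise \eqref{e:morse} with $l=k-1$ and $l=k$ gives
$$0\le(-1)^k\Big(1-\chi_k-\sum_{j<k}(-1)^jN_j\Big)\le N_k+N_k^\infty .$$
Therefore
\begin{equation}\label{e:final}
|1-\chi_k|\le\#\Nk+N_k^\infty ,
\end{equation}
and $N_k^\infty=0$ by hypothesis. This is the multiplicity statement. If $\Nk$ were
empty, the nondegeneracy assumption would hold vacuously, and \eqref{e:final} would
give $\chi_k=1$. This proves existence, with no genericity assumption.

For the last assertion, consider the $C^1$ map $(u,K)\mapsto u-L^{-1}(Ku_+^3)$ on
$(\Sp\setminus\{0\})\times\{K\in C^2(M):K>0\}$. Both factors are separable. At a
zero, $u$ is positive and continuous. The derivative in $u$ is then Fredholm of
index $0$, and the derivative in $K$, $\dot K\mapsto-L^{-1}(\dot Ku^3)$, has dense
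range. So the full derivative is onto, and the zero set is a $C^1$ manifold whose
projection to $K$ is Fredholm of index $0$. By the Sard--Smale theorem the regular
values of this projection form a residual set. They are exactly the $K$ for which
every solution is nondegenerate.
\end{proof}

\section{A more general existence result}

The absence of elements of $\mathcal F$ of index $k$ was used only after
\eqref{e:final}. The proof thus gives the following statement, which differs from
the extension by intersection numbers in \cite[Section 5]{CAY}.

\begin{thm}
Let $0<K\in C^2(M)$ satisfy $(C_0)$ and $(C_1)$, and let $k\ge0$. If
$$\sum_{j=0}^k(-1)^{k-j}N_j^\infty<(-1)^k,$$
then $(P_K)$ has a solution with $\morse(w)\le k$. For generic $K$ and every $k$,
one has $\#\Nk\ge|1-\chi_k|-N_k^\infty$.
\end{thm}

\begin{proof}
If $\Nk=\emptyset$, the hypothesis contradicts \eqref{e:morse} with $l=k$. The
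second assertion is \eqref{e:final}.
\end{proof}

\end{document}
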